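# The Combinatorial Complexity of Shortest Paths under Bounded Distance VC-Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study all-pairs shortest paths (APSP) in undirected, unweighted $n$-vertex graphs whose balls form a set system of VC-dimension at most $d$. The best known combinatorial algorithm takes $\tilde O(n^{3-1/d})$ time. Abboud, Akmal, Safier and Wallheimer recently proved a conditional lower bound of $n^{3-O(1/d)}$ for sufficiently large $d$. Their work leaves open the constant in the exponent, and whether quadratic time is possible for $d=4$, the value for planar graphs.

We give a combinatorial algorithm with expected running time $\tilde O(n^{3-2/d})$, which is near-optimal for $d=2$. We then answer both questions for combinatorial algorithms, assuming that no such algorithm beats exhaustive search for 6-Dominating Set by a polynomial factor. For $d=4$, even computing the diameter requires $n^{7/3-o(1)}$ time. For large $d$, the optimal exponent is $3-2/d-O(1/d^2)$. If we only assume that the balls have shatter function $O(t^d)$, the optimal exponent is exactly $3-2/d$ for every real $d\ge3$.

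## 1 Introduction

Computing all distances in an unweighted graph is one of the basic tasks of graph algorithms. Seidel's algorithm [Sei95] takes $\tilde O(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent, and a recent preprint gives $\omega\le 9/4$ [Ope26]. For *combinatorial* algorithms, which avoid Strassen-like algebraic methods, no truly subcubic bound is known.

Faster algorithms exist when the metric is structured. The *distance VC-dimension* of a graph is the VC-dimension of the family of all its balls. It is at most $4$ for planar graphs and at most $h-1$ for $K_h$-minor-free graphs [CEV07], and it drives a line of subquadratic diameter algorithms [DHV22, DKP24, CCG+25]. When it is at most $d$, APSP has a combinatorial $\tilde O(n^{3-1/d})$-time algorithm [BDP+26].

Abboud, Akmal, Safier and Wallheimer [AASW26] asked whether constant distance VC-dimension allows quadratic time. Under the Boolean matrix multiplication (BMM) conjecture, they showed that combinatorial APSP needs $n^{3-O(1/d)}$ time for all sufficiently large $d$. Two questions remain.

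1. What is the constant in the $\Theta(1/d)$ saving?
2. Is quadratic time possible for $d=4$? They single out this case as a proposed step towards faster diameter algorithms for planar and geometric graphs, and their lower bound does not cover it.

### 1.1 Our Results

Our algorithm uses only the number of patterns that balls cut out on small sets.

**Definition 1.1 (Growth).** A set family has *growth $(C,d)$*, where $C\ge1$, if for every $t\ge1$ it has at most $Ct^d$ distinct intersections with any set of at most $t$ elements.

By the Sauer–Shelah lemma, a family of VC-dimension at most $d$ has growth $(d+1,d)$. The exponent in Definition 1.1 is often called the VC-density.

**Theorem 1.2 (All-Pairs Shortest Paths).** *Let $d\ge2$ be real. If the balls of an $n$-vertex graph have growth $(C,d)$, then a combinatorial algorithm computes all distances in expected time $\tilde O(C^{2/d}n^{3-2/d})$.*

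The output is always correct, and the algorithm needs neither $C$ nor $d$. For distance VC-dimension $2$ the time is $\tilde O(n^2)$. This matches the output size up to logarithms and also beats the known bounds from fast matrix multiplication.

**The hardness assumption.** In the Orthogonal Vectors problem $\mathrm{OV}(n,m)$, we are given two lists $X,Z$ of at most $n$ vectors in $\{0,1\}^m$. We must decide whether some $x\in X$ and $z\in Z$ have disjoint supports. Exhaustive search takes $O(n^2m)$ time.

**Hypothesis 1.3 (Combinatorial OV in dimension $n^\mu$).** For the given constant $\mu\in(0,1]$, no randomized combinatorial algorithm solves $\mathrm{OV}(n,\lceil n^\mu\rceil)$ in time $O(n^{2+\mu-\epsilon})$ with $\epsilon>0$.

If the hypothesis fails for any $\mu\ge1/3$, then 6-Dominating Set on $M$ vertices has a combinatorial $O(M^{7-\epsilon'})$-time algorithm for some $\epsilon'>0$ (Appendix B). We know of no such algorithm. As with BMM, "combinatorial" is an informal term, so we state our lower bounds as unconditional reductions. All of these reductions are combinatorial.

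**Theorem 1.4 (Distance VC-Dimension Four).** *Let $c\ge2$. Suppose one can decide in $O(n^c)$ time whether a graph of distance VC-dimension at most $4$ has diameter at most $2$. Then $\mathrm{OV}(n,\lceil n^{1/3}\rceil)$ can be solved in $\tilde O(n^c)$ time.*

*In particular, under Hypothesis 1.3 with $\mu=1/3$, combinatorial APSP on these graphs requires $n^{7/3-o(1)}$ time.*

**Theorem 1.5 (The Optimal Exponent).** *Let $c\ge 2$, and let $\mathcal C$ and $\delta$ be as in one of the following cases.*

* *(a) $d>2$ is real, $\delta=d$, and $\mathcal C$ consists of the graphs whose balls have growth $(C,d)$, for a suitable constant $C=C(d)$.*
* *(b) $d\ge8$ is an integer, $\delta=d-4$, and $\mathcal C$ consists of the graphs of distance VC-dimension at most $d$.*

*If diameter at most $2$ can be decided on $\mathcal C$ in $O(n^c)$ time, then $\mathrm{OV}(n,\lceil n^{1-2/\delta}\rceil)$ can be solved in $\tilde O(n^c)$ time. Under Hypothesis 1.3 with $\mu=1-2/\delta$, combinatorial APSP on $\mathcal C$ therefore requires $n^{3-2/\delta-o(1)}$ time.*

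Part (a) matches Theorem 1.2 for every real $d>2$. Part (b) places the saving for distance VC-dimension $d$ between $2/d$ and $2/(d-4)$, so the constant in the first question is $2$.

**A bound from BMM.** We do not know whether the BMM conjecture implies Hypothesis 1.3. From BMM alone we obtain a weaker form of part (a).

**Proposition 1.6.** *For every real $d>3$ there is a constant $C$ such that, under the BMM conjecture, combinatorial APSP on graphs whose balls have growth $(C,d)$ requires $n^{3-3/d-o(1)}$ time.*

### 1.2 Applications

**Distance parameters.** The diameter, all eccentricities and the sum of all distances can be read from the distance matrix. Each of them, together with the number of edges, determines whether the diameter is at most $2$. Hence Theorems 1.2, 1.4 and 1.5 apply to all three problems.

**Structured matrix products.** Theorem 3.2 multiplies two $n\times n$ Boolean matrices over the integers in $\tilde O(n^{3-2/d})$ expected time, provided the rows of the first and the columns of the second have VC-dimension at most $d$. Squaring the adjacency matrix then counts triangles in this time in any graph whose neighborhoods have VC-dimension at most $d$.

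### 1.3 Further Related Work

**Products through differences.** Björklund and Lingas [BL01] multiply matrices by encoding each row of one factor as its difference from a similar row. Anand, van den Brand and McCarty [ABM25] bound the cost of this encoding using Welzl's low-crossing trees [Wel88], and obtain a saving of $n^{1/d}$. We use this encoding on both factors. The second order is weighted by the costs of the first, which makes the two savings multiply.

**Orders and decompositions.** Low-crossing orders have been computed by random sampling in [DKP24, CCG+25], and Lemma 3.1 is a weighted variant of that idea. Chan et al. [CCG+25] also combine such orders with low-diameter decompositions. We use the standard ball-growing decomposition [Awe85] inside Seidel's recursion.

**Lower bounds.** The two-hub graph of Section 3.3 is a form of the diameter gadget of Roditty and Vassilevska Williams [RV13]. Isolation by sampling goes back to [VV86], and the reduction from Dominating Set to [EG04]. OV in high dimension has served as a source of hardness for dense graphs in [DK21]. Appendix A uses random filters in the manner of [AASW26]. Their reductions distribute an input over many filtered instances. For OV, every non-orthogonal pair must keep a witness in the same graph, so we replicate coordinates within one instance. For $d=4$ the filter is explicit and comes from quadratic polynomials.

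## 2 Preliminaries

**Notation.** Graphs are undirected and unweighted. We write $[m]=\{1,\dots,m\}$, and $\tilde O$ suppresses polylogarithmic factors. A *ball* is a set $\{u:\operatorname{dist}(v,u)\le r\}$ with $r\ge0$. The closed neighborhood of $v$ is $N[v]$, and $N[T]=\bigcup_{v\in T}N[v]$. In a bipartite graph $\Gamma$, the set of neighbors of $v$ is $\Gamma(v)$. We identify a row of a Boolean matrix with the set of columns in which it is $1$. Randomized decision algorithms may err with probability $1/3$.

**VC-Dimension.** The *trace* of a set $F$ on $S$ is $F\cap S$. A family *shatters* $S$ if every subset of $S$ is the trace of a member. Its VC-dimension is the largest size of a shattered set. Subsets of shattered sets are shattered. Growth $(C,d)$ is preserved by taking subfamilies and by restricting the ground set.

## 3 The Combinatorial Complexity of Shortest Paths

Sections 3.1 and 3.2 prove Theorem 1.2. Sections 3.3 and 3.4 prove Theorem 1.4. The remaining lower bounds are proved in Appendix A.

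### 3.1 Matrix Products via Two Orders

We first order the rows of a matrix so that consecutive rows are close in a weighted Hamming distance.

**Lemma 3.1.** *Let $d\ge2$, and let the rows of $M\in\{0,1\}^{a\times b}$ have growth $(C,d)$. Give the columns polynomially bounded nonnegative integer weights $w$ with total $\sigma$. In $\tilde O(ab)$ time we can compute a random order $r_1,\dots,r_a$ of the rows such that*
$$\mathbb E\sum_{i=2}^a w(r_{i-1}\triangle r_i)=O\big(C^{1/d}\,\sigma\,a^{1-1/d}\log(2a)\big).$$

*Proof.* Assume $\sigma>0$. Draw columns $u_1,u_2,\dots$ independently, choosing $u$ with probability $w(u)/\sigma$. Sort the rows lexicographically by their entries in $u_1,u_2,\dots$, breaking ties arbitrarily. Only the first occurrence of each column matters. We can therefore generate the order by weighted sampling without replacement followed by radix sort, in $\tilde O(ab)$ time.

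Consider two rows at weighted distance $\rho>0$, and let $\tau$ be the first index $j$ such that they differ in column $u_j$. Then $\tau$ is geometric with parameter $\rho/\sigma$, so $\Pr[\tau\rho/\sigma>\lambda]\le e^{1-\lambda}$. Let $\Lambda$ be the maximum of $\tau\rho/\sigma$ over all such pairs. A union bound gives $\mathbb E\Lambda=O(\log(2a))$.

Now take the consecutive pairs at positive distance, and list their values of $\tau$ as $\tau_1\le\tau_2\le\cdots$. Rows with the same trace on $\{u_1,\dots,u_t\}$ are contiguous in the order. Hence there are more than $j$ traces on $\{u_1,\dots,u_{\tau_j}\}$, which gives $j\le C\tau_j^d$. The $j$-th pair has distance at most $\Lambda\sigma/\tau_j$, so the total distance is at most
$$\Lambda\sigma\sum_{j=1}^{a}(C/j)^{1/d}\le 2\Lambda\sigma\,C^{1/d}a^{1-1/d}.\qquad\square$$

**Theorem 3.2 (Two-Sided Product).** *Let $d\ge2$. Suppose the rows of $A\in\{0,1\}^{a\times b}$ and the rows of $B\in\{0,1\}^{c\times b}$ each have growth $(C,d)$. Then the integer matrix $AB^\top$ can be computed in expected time*
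$$\tilde O\big(ab+bc+ac+C^{2/d}\,b\,(ac)^{1-1/d}\big).$$

*Proof.* Order the rows of $A$ by Lemma 3.1 with unit weights. Let $A'$ have rows $A'_1=A_1$ and $A'_i=A_i-A_{i-1}$ for $i\ge2$. Let $w(u)$ be the number of nonzero entries in column $u$ of $A'$, and put $\sigma=\sum_uw(u)$. The first row contributes at most $b$, so
$$\mathbb E\sigma=\tilde O(C^{1/d}\,b\,a^{1-1/d}).$$

Next order the rows of $B$ by Lemma 3.1 with the weights $w$, using fresh randomness. Define $B'$ in the same way, and let $w'(u)$ be the number of nonzero entries in its column $u$. Then
$$\sum_uw(u)w'(u)\le\sigma+\sum_{j\ge2}w(B_{j-1}\triangle B_j).$$
Conditioned on the first order, the right side has expectation $\tilde O(C^{1/d}\sigma c^{1-1/d})$.

We compute $A'B'^\top$ as a sum of sparse outer products, one for each column $u$. This takes $O(ac+\sum_uw(u)w'(u))$ time once the nonzero entries are listed. Finally,
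$$(AB^\top)_{ij}=\sum_{i'\le i}\sum_{j'\le j}(A'B'^\top)_{i'j'},$$
so two-dimensional prefix sums recover $AB^\top$ in $O(ac)$ time. $\square$

### 3.2 From Products to Distances

Seidel's algorithm multiplies an adjacency matrix by a distance matrix. A distance matrix encodes balls of up to $n$ different radii, so we cannot apply Theorem 3.2 to it directly. We instead split the graph into parts on which only $O(\log n)$ radii matter for each source. Let $L=\lceil\log_2n\rceil$.

**Lemma 3.3.** *Let $H$ be a connected $n$-vertex graph with distances $D$, and let $D'=\lceil D/2\rceil$. Given $D'$, we can partition the vertices in $O(n^2)$ time so that*

1. *$D'(t,t')\le2L$ whenever $t,t'$ lie in the same part, and*
2. *$\sum_T|N_H[T]|\le(L+1)n$, where the sum ranges over the parts.*

*Proof.* Note that $D'$ is a metric. We work in phases. At the start of a phase, let $R$ be the set of vertices not yet in a part. While $R$ is nonempty, choose $v\in R$ and put $R_j=\{u\in R:D'(v,u)\le j\}$. Take the least $j\ge0$ with $|R_{j+1}|\le2|R_j|$. Output $R_j$ as a part and remove $R_{j+1}$ from $R$. Each part costs $O(n)$ time.

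The choice of $j$ gives $|R_j|\ge2^j$, so $j\le L$. This proves the first property.

Each phase assigns at least half of the unassigned vertices, so there are at most $L+1$ phases. If $t$ and $t'$ lie in different parts of the same phase, then $D'(t,t')\ge2$, and hence $D(t,t')\ge3$. The sets $N_H[T]$ of one phase are therefore disjoint. This proves the second property. $\square$

*Proof of Theorem 1.2.* We treat each component separately, so assume the input graph $G$ is connected. For $0\le i\le L$, let $G_i$ join all pairs at distance at most $2^i$ in $G$. Its distances are $D_i=\lceil\operatorname{dist}_G/2^i\rceil$, and **every ball of $G_i$ is a ball of $G$**.

Let $A_i$ be the matrix of closed neighborhoods of $G_i$. Then $A_{i+1}$ is the support of $A_iA_i^\top$, so Theorem 3.2 computes all the $A_i$ within the claimed time. The graph $G_L$ is complete, so $D_L$ is known. It remains to compute $D=D_i$ from $D'=D_{i+1}=\lceil D/2\rceil$.

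Put $H=G_i$. For $s\ne t$ and $k=D'(s,t)$, the distance $D(s,t)$ is $2k-1$ or $2k$. It equals $2k-1$ exactly when
$$N_H[t]\cap\{u:D'(s,u)\le k-1\}\ne\emptyset,\tag{1}$$
because the second set is the ball of radius $2k-2$ around $s$ in $H$.

Apply Lemma 3.3, fix a part $T$, and put $P=N_H[T]$. For each source $s$, the function $D'(s,\cdot)$ takes at most $2L+1$ values on $T$. Form a matrix $F$ with one row for each source $s$ and each such value $k\ge1$, namely
$$\{u\in P:D'(s,u)\le k-1\}.$$
Form a matrix $B$ with rows $N_H[t]\subseteq P$ for $t\in T$. The rows of both matrices are traces of balls of $G$, and $FB^\top$ decides (1) for all $s$ and all $t\in T$.

The matrix $F$ has $\tilde O(n)$ rows, and $|T|\le|P|\le n$. By Theorem 3.2, building and multiplying the two matrices takes expected time
$$\tilde O\big(|P|\,(n+C^{2/d}n^{2-2/d})\big).$$
The sizes $|P|$ sum to $\tilde O(n)$ over the parts. Summing over the $L$ levels and using $d\ge2$ proves the theorem. $\square$

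### 3.3 From Orthogonal Vectors to Diameter

Let $X,Z,W$ be disjoint sets, put $U=X\cup Z$, and let $\Gamma$ be a bipartite graph between $U$ and $W$. Call $(x,z)\in X\times Z$ a *far pair* if $\Gamma(x)\cap\Gamma(z)=\emptyset$.

**Definition 3.4 (Two-hub graph).** The graph $G(\Gamma)$ is obtained from $\Gamma$ by adding two adjacent vertices $h_1,h_2$, called *hubs*. We join $h_1$ to all of $X\cup W$ and $h_2$ to all of $Z\cup W$. Its vertex set is denoted by $V$.

We have $N[h_1]=V\setminus Z$ and $N[h_2]=V\setminus X$. Thus far pairs are at distance $3$, and all other pairs are at distance at most $2$.

Call $\Gamma$ *clean* if it has at most one far pair. We denote that pair, if it exists, by $(x_0,z_0)$. When $\Gamma$ is clean, every ball of $G(\Gamma)$ is one of the following:

* a singleton;
* a set $N[v]$ with $v\in U\cup W$;
* one of at most five *large* balls: $V$, $V\setminus X$, $V\setminus Z$, $V\setminus\{x_0\}$, $V\setminus\{z_0\}$.

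**Lemma 3.5.** *Let $\Gamma$ be clean, and suppose the balls of $G(\Gamma)$ shatter a set $S$ with $|S|\ge5$. Then one of the following holds.*

1. *$S$ consists of one hub and a set $S'\subseteq W$. If the hub is $h_1$, every subset of $S'$ of size at least $2$ equals $S'\cap\Gamma(z)$ for some $z\in Z$. If it is $h_2$, the same holds with $X$ in place of $Z$.*
2. *$S\subseteq W$.*
3. *$S\subseteq U$.*

*Proof.* Suppose $h_1\in S$, and put $S'=S\setminus\{h_1\}$. Apart from singletons, the only balls that avoid $h_1$ are the sets $N[z]$ with $z\in Z$. These must realize all subsets of $S'$ of size at least $2$. So each element of $S'$ lies in at least two of these balls and is missed by at least one. A vertex of $X$ lies in none of them, a vertex of $Z$ in only one, and $h_2$ in all. Hence $S'\subseteq W$. The case $h_2\in S$ is symmetric.

Suppose $S$ contains no hub, but contains some $u\in U$ and some $w\in W$. The only balls containing both are $N[u]$, $N[w]$ and the large balls. That is at most seven balls, while at least eight subsets of $S$ contain $u$ and $w$. $\square$

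We say that $\Gamma$ *encodes* an OV instance with lists $X,Z$ if its far pairs are exactly the orthogonal pairs. A *restriction* of $\Gamma$ is obtained by deleting vertices of $U$. The next lemma shows that only clean restrictions need to satisfy the structural promise.

**Lemma 3.6.** *Let $\mathcal C$ be a graph class on which diameter at most $2$ can be decided in $O(n^c)$ time, where $c\ge2$. Suppose that, given an OV instance with lists of length at most $n$, we can construct in $\tilde O(n^2)$ time a graph $\Gamma$ on $\tilde O(n)$ vertices such that, with probability $1-o(1)$:*

* *$\Gamma$ encodes the instance, and*
* *$G(\Gamma')\in\mathcal C$ for every clean restriction $\Gamma'$.*

*Then the instance can be decided in $\tilde O(n^c)$ time.*

*Proof.* Assume that $\Gamma$ has both properties, and let $K=\lceil\log_2n\rceil+1$. In one trial, choose $i,j\in[K]$ uniformly and independently. Keep each vertex of $X$ with probability $2^{-i}$ and each vertex of $Z$ with probability $2^{-j}$. Run the assumed algorithm on the resulting graph $G(\Gamma')$, stopping it if it exceeds its time bound. By repetition, make its error probability on graphs in $\mathcal C$ at most $1/n$. Perform $200K^2$ trials, and answer yes if any trial reports diameter greater than $2$.

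If there is no orthogonal pair, every trial produces a graph in $\mathcal C$ of diameter at most $2$. We then answer no with high probability.

Suppose there is an orthogonal pair. Sampling a set of size $s\in[1,n]$ at rate $2^{-\lceil\log_2s\rceil-1}$ leaves exactly one element with probability at least $1/8$. Apply this first to the vertices of $X$ that have an orthogonal partner, and then to the partners of the one that survives. A trial therefore leaves exactly one far pair with probability at least $1/(64K^2)$. Such a trial produces a graph in $\mathcal C$ of diameter $3$, so we answer yes with probability greater than $0.9$ for large $n$. $\square$

### 3.4 Hard Graphs of Distance VC-Dimension Four

Let $m=\lceil n^{1/3}\rceil$, and choose a prime $q$ with $m\le q\le2m$. Identify the $m$ coordinates with distinct elements of $\mathbb F_q$. Since $q^3\ge n$, we can assign distinct polynomials $f_x$ of degree at most $2$ to the vectors $x\in X$. Likewise assign distinct polynomials $f_z$ of degree at most $2$ to the vectors $z\in Z$.

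Put $W=[m]\times\mathbb F_q\times\mathbb F_q$, and define $\Gamma$ by
$$x\sim(y,a,b)\iff x_y=1\text{ and }f_x(y)=a,$$
$$z\sim(y,a,b)\iff z_y=1\text{ and }f_z(y)=b.$$
We call $y$ the *position* of $(y,a,b)$.

A common neighbor of $x$ and $z$ at position $y$ exists exactly when $x_y=z_y=1$, in which case it is $(y,f_x(y),f_z(y))$. So $\Gamma$ encodes the instance. It has $O(n)$ vertices and $O(n^{5/3})$ edges. Distinct polynomials of degree at most $2$ agree in at most two points, which gives the following property.

> **(P)** The common neighbors of two distinct vertices of $X$ occupy at most two positions. The same holds for $Z$.

**Lemma 3.7.** *For every clean restriction $\Gamma'$ of $\Gamma$, the graph $G(\Gamma')$ has distance VC-dimension at most $4$.*

*Proof.* Suppose a set $S$ of five vertices is shattered. We rule out each case of Lemma 3.5.

**Case 1: $S$ consists of a hub and four vertices $S'\subseteq W$.** By symmetry, let the hub is $h_1$. Then every subset of $S'$ of size at least $2$ is cut out by a vertex of $Z$.

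If two vertices of $S'$ share a position, they also share their third coordinate, since they have a common neighbor in $Z$. No vertex of $Z$ then separates them, a contradiction. So the four positions are distinct. But $S'$ and a three-element subset of $S'$ are cut out by two different vertices of $Z$, which contradicts (P).

**Case 2: $S\subseteq W$.** The large balls contain $S$, and a ball $N[w]$ with $w\in W$ meets $W$ only in $w$. So every subset of $S$ of size $2$, $3$ or $4$ is cut out by a vertex of $U$.

Any triple in $S$ is contained in three such subsets: itself and two sets of size four. It therefore has three common neighbors, and two of them lie on the same side, $X$ or $Z$. By (P), no triple occupies three positions. Thus $S$ occupies at most two positions, and some triple $T\subseteq S$ lies in a single position.

The triple $T$ has a common neighbor, say in $X$. Its vertices then have the same second coordinate, and hence distinct third coordinates. A vertex of $X$ is adjacent to all of $T$ or to none of it. A vertex of $Z$ is adjacent to at most one vertex of $T$. So no two-element subset of $T$ is cut out, a contradiction.

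**Case 3: $S\subseteq U$.** By symmetry, assume $|S\cap X|\ge3$. Every trace of size at least $2$ comes from a large ball or from a ball $N[w]$ with $w\in W$.

First suppose $S$ contains four vertices $x_1,\dots,x_4$ of $X$. Name them so that neither $x_3$ nor $x_4$ is $x_0$. On these four vertices, the traces
$$\{x_1,x_2\},\qquad\{x_1,x_2,x_3\},\qquad\{x_1,x_2,x_4\}$$
do not come from large balls. They come from three common neighbors of $x_1$ and $x_2$ in $W$. A neighbor $(y,a,b)$ of $x_1$ has $a=f_{x_1}(y)$, so its neighborhood in $X$ is determined by its position. The three neighbors therefore have distinct positions, contradicting (P).

Otherwise $|S\cap X|=3$ and $S\cap Z=\{z,z'\}$. Consider the six traces $I\cup\{z,z'\}$ with $I\subseteq S\cap X$ and $|I|\in\{1,2\}$. The six sets $I$ have total size $9$. The only one of these traces that can come from a large ball is $S\setminus\{x_0\}$. So common neighbors of $z$ and $z'$ in $W$ cut out distinct sets $I$ of total size at least $7$.

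By (P), these neighbors occupy at most two positions. Distinct sets $I$ arising at one position correspond to different second coordinates, so they are disjoint. Their total size is therefore at most $2\cdot3=6$, a contradiction. $\square$

*Proof of Theorem 1.4.* Apply Lemma 3.6 to the graph $\Gamma$ above, using Lemma 3.7. Under Hypothesis 1.3 with $\mu=1/3$, a combinatorial algorithm must have $c\ge7/3$. $\square$

## 4 Conclusion

Encoding both factors of a matrix product by differences doubles the known saving in the exponent for combinatorial APSP under bounded distance VC-dimension. Under Hypothesis 1.3, the resulting exponent $3-2/d$ is optimal when the balls have shatter function $O(t^d)$. It is optimal up to $O(1/d^2)$ for distance VC-dimension $d$, and quadratic time already fails at $d=4$.

**Limitations.** The lower bounds are conditional and concern combinatorial algorithms. A polynomially superquadratic lower bound for all algorithms would imply $\omega>2$. Theorems 1.4 and 1.5 use Hypothesis 1.3 rather than the BMM conjecture. For distance VC-dimension $4$, we place the exponent between $7/3$ and $5/2$ without determining it. We leave open whether dimension $3$ allows quadratic time. We also leave open the corresponding question of [AASW26] for triangle detection at dimension $4$.

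## Appendix A: Lower Bounds from Random Filters

**Lemma A.1.** *For every real $d>2$ there is a constant $C_d$ with the following property. Let $\Phi$ be a random bipartite graph with at most $2N$ vertices on each side, in which edges appear independently with probability $p=N^{-1/d}$. With probability $1-O(N^{-3})$, the neighborhoods of every subgraph of $\Phi$ have growth $(C_d,d)$.*

*Proof.* Put $k=\lfloor d\rfloor+1$, $\eta=k-d>0$ and $K=\max\{2e^2,8d/\eta\}$. Fix a set $S$ of $t$ vertices on one side, where $1\le t\le1/p$. Let $J$ count the vertices with at least $k$ neighbors in $S$. Then $J$ is binomial, with mean at most
$$2N(tp)^k=2t^d(tp)^\eta.$$
The Chernoff bound gives
$$\Pr[J\ge Kt^d]\le\left(\frac{2e(tp)^\eta}{K}\right)^{Kt^d}.$$
If $t\le p^{-1/2}$, this is at most $N^{-\eta Kt^d/(2d)}\le N^{-4t}$. Otherwise it is at most $e^{-Kt^d}$, which is also at most $N^{-4t}$ for large $N$, because $t>N^{1/(2d)}$. There are at most $2(2N)^t$ choices of $S$ for each $t$. So with probability $1-O(N^{-3})$, all these sets have $J<Kt^d$.

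Assume this event, and consider any subgraph of $\Phi$. On such a set $S$ it has at most $kt^d$ traces of size less than $k$, and at most $Kt^d$ larger traces. If instead $t>1/p$, the opposite side has at most $2N\le2t^d$ vertices in total. Splitting an arbitrary set between the two sides proves the lemma with $C_d=2(k+K)$. $\square$

*Proof of Theorem 1.5.* Set
$$m=\lceil n^{1-2/\delta}\rceil,\qquad N=\big\lceil n(\ln n)^{2\delta/(\delta-2)}\big\rceil,\qquad p=N^{-1/\delta},\qquad \ell=\lceil5p^{-2}\ln n\rceil.$$
Let $W=[m]\times[\ell]$. Since $N^{1-2/\delta}\ge n^{1-2/\delta}\ln^2n$, we have $|W|\le12N/\ln n\le N$ for large $n$.

Draw a random bipartite graph $\Phi$ between $U=X\cup Z$ and $W$ with edge probability $p$. Let $\Gamma$ keep an edge of $\Phi$ between $u$ and $(y,j)$ exactly when $u_y=1$.

For fixed $x,z,y$, the probability that $x$ and $z$ have no common $\Phi$-neighbor in $\{y\}\times[\ell]$ is $(1-p^2)^\ell\le n^{-5}$. There are at most $n^3$ such triples, so $\Gamma$ encodes the instance with probability at least $1-n^{-2}$. By Lemma 3.6, it remains to show that, with probability $1-o(1)$, every clean restriction $\Gamma'$ has $G(\Gamma')\in\mathcal C$.

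**(a)** Assume the event of Lemma A.1, and let $S$ have at most $t$ vertices. For $v\in(U\cup W)\setminus S$, the trace of $N[v]$ is determined by $\Gamma'(v)\cap S$ and by which of $X,Z,W$ contains $v$. This accounts for at most $3C_dt^d$ traces. The centers $v\in S$ add at most $t$ traces, the singletons at most $t+1$, and the large balls at most $5$. Hence the balls have growth $(3C_d+8,d)$.

**(b)** Suppose $d+1$ vertices are shattered. By Lemma 3.5, there is a shattered set $S$ of size $d$ contained in $U$ or in $W$. At most five of its subsets of size $d-3$ are traces of large balls. Thus
$$R=\binom d3-5$$
such subsets are cut out by distinct vertices on the opposite side of $\Gamma'$. In particular, each of these vertices is adjacent in $\Phi$ to all of its subset.

Since $Np^{d-4}=1$, the expected number of such configurations in $\Phi$ is
$$O_d\big(N^d(Np^{d-3})^R\big)=O_d\big(N^{d-R/(d-4)}\big).$$
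This is $o(1)$, because $R-d(d-4)=d(d^2-9d+26)/6-5>0$ for $d\ge8$. The absence of these configurations is a property of $\Phi$ alone, so it covers all clean restrictions at once. $\square$

*Proof of Proposition 1.6.* The BMM conjecture is equivalent to the statement that triangle detection has no truly subcubic combinatorial algorithm [VW10]. We may assume the input graph is tripartite, with parts $X,Y,Z$ of size $n$.

Draw a random tripartite graph $\Phi$ on these parts with edge probability $p=n^{-1/d}$. Apply Lemma A.1 to each part against the union of the other two. With probability $1-O(n^{-3})$, the neighborhoods of every subgraph of $\Phi$ have growth $(3C_d,d)$. Let $H$ be the intersection of the input graph with $\Phi$.

Let $W=Y\cup X'$, where $X'$ contains a copy $x'$ of each $x\in X$. The graph $\Gamma$ has the following edges:

* the edges of $H$ incident to $Y$;
* the edges $xx'$;
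* the edges $x'z$, for $z\in Z$ such that $xz$ is not an edge of $H$.

Every far pair is an edge of $H$. An edge $xz$ of $H$ is at distance $2$ in $G(\Gamma)$ exactly when it lies in a triangle of $H$.

To bound the growth, take a set $S$ of at most $t$ vertices. Let $\bar S$ be obtained by removing the hubs and replacing each $x'$ by $x$. For all but at most $2t$ centers $v\in U\cup W$, the trace of $N[v]$ on $S$ is determined by the part containing $v$ and by the $H$-neighborhood of $v$ in $\bar S$. If $v=x'$, we use the neighborhood of $x$. A ball of radius $2$ around $u\in U$ is the complement of the set of far partners of $u$, and the far pairs form a subgraph of $\Phi$. All other balls are singletons, $V$, $V\setminus X$ or $V\setminus Z$. So there are $O_d(t^d)$ traces.

A fixed triangle survives in $H$ with probability $p^3$. Hence $O(n^{3/d})$ independent trials detect a triangle, where we repeat each APSP call $O(\log n)$ times to control its error. An $O(n^{3-3/d-\epsilon})$-time APSP algorithm would give total time $\tilde O(n^{3-\epsilon}+n^{2+3/d})$. This is truly subcubic for $d>3$. $\square$

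## Appendix B: Orthogonal Vectors and Dominating Set

**Lemma B.1.** *Let $\ell\ge1/\mu$ be an integer, and let $0<\epsilon\le\mu$. If $\mathrm{OV}(n,\lceil n^\mu\rceil)$ can be solved in $O(n^{2+\mu-\epsilon})$ time, then $2\ell$-Dominating Set on $M$ vertices can be solved in $\tilde O(M^{2\ell+1-\epsilon/\mu})$ time.*

*Proof.* For each $\ell$-tuple of vertices, form the indicator vector of the vertices that it does not dominate. This takes $O(M^{\ell+1})$ time. A dominating set of size at most $2\ell$ exists exactly when two of these vectors, not necessarily distinct, are orthogonal.

Split the $M^\ell$ vectors into blocks of size at most $n=\lceil M^{1/\mu}\rceil$, and solve OV on every ordered pair of blocks. With $O(\log M)$ repetitions per pair, the total time is
$$\tilde O\big((M^\ell/n)^2\,n^{2+\mu-\epsilon}\big)=\tilde O(M^{2\ell+1-\epsilon/\mu}).\qquad\square$$

Taking $\ell=3$ covers every $\mu\ge1/3$. The assumption on 6-Dominating Set therefore suffices for Theorem 1.4, for Theorem 1.5(a) with $d\ge3$, and for Theorem 1.5(b).
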